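\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\cN}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\dg}{\delta}
\newcommand{\Dg}{\Delta}
\newcommand{\di}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bearr}{\begin{eqnarray}}
\newcommand{\eearr}{\end{eqnarray}}
\newcommand{\QED}{\ \rule{1.5mm}{3mm}}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[A real Poisson bracket on free null initial data]{A real Poisson bracket on free null initial data for vacuum general relativity, in any dimension and for any expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free initial data for vacuum general relativity can be set on two null hypersurfaces issuing from a common spacelike surface. Reisenberger's Poisson bracket on such data is complex, is specific to four dimensions, and requires the expansion to vanish nowhere. Here these three limitations are removed by a change of data. In any dimension from four up, and with any cosmological constant, all smooth caustic free characteristic data are put in one to one correspondence with a new set of real, unconstrained fields. These consist of canonical pairs, a twist and an area density with the brackets of a compressible fluid, and one central area density. Their bracket is real, satisfies the Jacobi relations, generates smooth variations, and reproduces the Peierls bracket on observables of the domain of dependence. The transformation solves an auxiliary colliding plane wave problem for each pair of generators. No symmetry of spacetime and no smallness of the data is assumed.
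\end{abstract}

\pacs{04.20.Fy}

\maketitle

\section{Introduction}

Much of the difficulty of canonical general relativity comes from the constraints on its initial data. On null hypersurfaces the constraints are ordinary differential equations along the null geodesics, and can be solved. This leads to complete free data on a {\em double null sheet} $\cN$ \cite{Sachs,Rendall,CP}. Such a hypersurface has two branches, $\cN_L$ and $\cN_R$, ruled by the future directed null geodesics ({\em generators}) normal to a spacelike surface $S_0$ of codimension two. The branches end on cross sections $S_L$ and $S_R$ before any caustic is reached.

Reisenberger found a Poisson bracket on these data that agrees with the Peierls bracket on observables of the domain of dependence of $\cN$ \cite{R08,R13,R18}. It has three limitations.
\begin{itemize}
\item It is not real. Real functionals generate complex, and in general discontinuous, variations of the metric. The real part alone violates the Jacobi relations \cite{R07,R18}.
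\item It relies on the Beltrami coefficient of a two dimensional conformal metric, so spacetime must be four dimensional.
\item It uses area to parametrize the generators, so the expansion may not vanish anywhere. This excludes null hyperplanes, Killing horizons and refocusing light fronts.
\end{itemize}
The first and third are raised in \cite{R18} as matters for further work.

In the present work a bracket without these limitations is obtained. It is defined on a new set of free data, which carries exactly the same information as the usual characteristic data. The result is Theorem \ref{main}, and the brackets are (\ref{br1})--(\ref{br4}). The change of data matters: no real bracket is claimed for arbitrary smearings of the conformal metric on $\cN$. Every observable of the domain of dependence does lie in the domain of the new bracket.

The closest precedent is due to Fuchs and Reisenberger \cite{FR}. In cylindrical symmetry they trade the conformal metric for the monodromy matrix of \cite{KS}, whose brackets are real. The ideas that other data might restore reality, and that a model with two Killing fields can guide the general case, come from there. Without symmetry, the symplectic potential on null hypersurfaces is well understood \cite{Epp,HF,CF,CFL23}. Ciambelli, Freidel and Leigh \cite{CFL26} obtain the kinematical brackets on a single null hypersurface, before the constraints are imposed. Hrytseniak, Mrini, Riello and Schiavina \cite{HMRS} carry out the reduction by the constraints on a single null segment. They obtain a weakly symplectic manifold and, under regularity assumptions, a Poisson algebra of admissible functions. Chandrasekaran \cite{Cha} bases a quantization on the reduced phase space of intersecting null cones, and Ageev \cite{Ageev} extends that phase space to higher dimensions and scalar matter, for expanding cones. To my knowledge none of these works gives a real bracket on complete free data that is shown to match the Peierls bracket.

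The idea of the construction is simple. Apart from one term involving the twist, the symplectic form on $\cN$ contains no derivatives across the generators. The contribution of the two generators through a point of $S_0$ is therefore the same as in a colliding plane wave spacetime \cite{KP,Szekeres} with the same data on those generators. In that auxiliary, effectively two dimensional, spacetime the symplectic form can be moved to a spacelike curve joining the ends of the generators. There it takes the ordinary real canonical form. The auxiliary spacetime serves only to define a change of variables, and is not an approximation to the physical one.

Three problems stand in the way. Colliding plane waves develop singularities, which the curve must avoid. The curve must be determined uniquely by the data. Finally, data on a spacelike curve are again constrained. All three are solved by taking the curve to be a geodesic of a suitable two dimensional metric. The focusing equations make the area density concave along such a geodesic, which keeps it away from the singularity and also excludes conjugate points. The constraints on the geodesic can be solved provided one inequality holds, and a last canonical transformation removes that inequality.

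Section \ref{peierls} states the condition that the bracket must satisfy. The free data are constructed in Section \ref{data}, and the symplectic form is expressed in terms of them in Section \ref{symplectic}. Section \ref{brackets} presents the brackets and their properties. The calculation showing that they reproduce the Peierls bracket is in Section \ref{calc}. Some open questions are discussed at the end.

\section{The Peierls bracket and the condition on the bracket of the data}\label{peierls}

The framework is that of \cite{R18}. Spacetime is smooth and globally hyperbolic, has dimension $n+2$ with $n\geq 2$, and solves the field equations of the action $(16\pi G)^{-1}\int (R-2\Lambda)\sqrt{-g}$. The surface $S_0$ is compact, with or without boundary. Each branch is a smoothly embedded copy of $[0,1]\times S_0$, the branches meet only on $S_0$, and $\cN$ is achronal. The boundary $\di\cN$ consists of $S_L$, $S_R$ and the generators through $\di S_0$.

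Near $\cN$ we use coordinates $(u,v,\theta^a)$, with $u$ and $v$ increasing to the future, such that
\be
\cN_L=\{v=0,\ 0\leq u\leq 1\},\qquad \cN_R=\{u=0,\ 0\leq v\leq 1\},
\ee
and $\theta^1,\dots,\theta^n$ are constant on the generators. The constant $u$ sections of $\cN_L$ and the constant $v$ sections of $\cN_R$ are called {\em cuts}. Fields on a cut are regarded as fields on $S_0$ by means of $\theta$.

Only the linearization of an observable enters its Peierls bracket. We therefore take an {\em observable} to be a functional $A[\dg]=\int\alpha^{\mu\nu}\dg g_{\mu\nu}\sqrt{-g}$, where $\alpha$ is smooth, symmetric and divergence free, with compact support $K$ in the interior of the future domain of dependence $\cD^+[\cN]$. Let $\Dg_A$ be the retarded minus the advanced perturbation caused by adding $A$ to the action, computed in de Donder gauge. The Peierls bracket \cite{Peierls} is
\be
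\{A,B\}=B[\Dg_A].
\ee
It does not change if a diffeomorphism generator $\pounds_\zeta$ is added to $\Dg_A$.

The symplectic potential is $(16\pi G)^{-1}$ times the future directed flux through $\cN$ of
\be\label{current}
\Theta^\mu=\sqrt{-g}\,(g^{\alpha\beta}\dg\Gamma^\mu_{\alpha\beta}-g^{\mu\alpha}\dg\Gamma^\beta_{\alpha\beta}),
\ee
and the symplectic form $\omega_\cN$ is its exterior derivative in field space. We write $(\dg a\wedge\dg b)[\dg_1,\dg_2]=\dg_1a\,\dg_2b-\dg_2a\,\dg_1b$.

Two standard facts about $\omega_\cN$ will be needed. In both, $\dg$ is any smooth solution of the linearized field equations. First, the symplectic current of $\pounds_\zeta$ and $\dg$ is the exterior derivative of a form that is local and bilinear in $\zeta$ and $\dg g$ \cite{IW}. Hence
\be\label{gauge}
\omega_\cN[\pounds_\zeta,\dg]=0\qquad\mbox{if $\zeta$ vanishes near $\di\cN$.}
\ee
Second, $\Dg_A$ vanishes near $\di\cN$ and
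\be\label{green}
A[\dg]=\omega_\cN[\Dg_A,\dg].
\ee

This is shown in Section 2 of \cite{R18} for $n=2$ and $\Lambda=0$, and the argument is general. A past inextendible timelike curve from $\cD^+[\cN]$ must meet $\cN$, and it meets the achronal boundary $\di I^+[\cN]\supset\cN$ only once. So the part of $\di I^+[\cN]$ inside the open set $I^-[\cD^+[\cN]]\supset J^-[K]$ lies in $\cN$. Being open in a hypersurface without boundary, this part avoids $\di\cN$. Green's identity on $I^+[\cN]$ for $\dg$ and the advanced perturbation thus has a boundary term only on $\cN-\di\cN$. The retarded perturbation is supported in $J^+[K]\subset I^+[\cN]$ and vanishes near $\cN$. This gives (\ref{green}).

\begin{definition}
A linearized solution is {\em adapted} if $\dg g^{vv}=0$ on $\cN_L$ and $\dg g^{uu}=0$ on $\cN_R$. It is {\em admissible} if also $\dg g^{va}=0$ on $\cN_L$ and $\dg g^{ua}=0$ on $\cN_R$.
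\end{definition}

Adapted variations keep the branches null. Admissible ones also keep each generator in place, so they define variations of the null data at fixed $\theta$. (The word is used somewhat differently in \cite{R18}.) Every linearized solution can be made admissible by adding a diffeomorphism generator, as shown in Subsection \ref{gaugechoice}.

\begin{definition}\label{matching}
A bracket $\{\cdot,\cdot\}_\diamond$ on the data {\em reproduces the Peierls bracket} if, at every solution and for every observable $A$, there are a smeared datum $\hat A$ and an admissible representative of $\Dg_A$ modulo diffeomorphism generators such that
\bearr
A[\dg]=\dg\hat A\qquad\mbox{for all admissible $\dg$},\label{match1}\\
\{\hat A,\cdot\}_\diamond=\Dg_A\qquad\mbox{on all the data}.\label{match2}
\eearr
\end{definition}

Equation (\ref{match1}) expresses $A$ in terms of the data. Together the two equations give $\{\hat A,\hat B\}_\diamond=\Dg_A\hat B=B[\Dg_A]=\{A,B\}$. This is the sense in which the matching is established in \cite{R18}. As there, $\hat A$ is supplied by (\ref{green}), and no existence theorem for the nonlinear characteristic problem is used.

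\section{The free data}\label{data}

\subsection{Characteristic data}

Write the metric on the cuts as $h_{ab}=\rho^{2/n}e_{ab}$, where $\rho=\sqrt{\det h}$ is the area density. The conformal metric $e$ takes values in the space $X=SL(n,\mathbb{R})/SO(n)$ of positive symmetric matrices of unit determinant. With the metric
\be
\la a,b\ra=\frac14\,{\rm tr}(e^{-1}a\,e^{-1}b)
\ee
$X$ is a complete Riemannian manifold, diffeomorphic to a vector space. Its covariant derivative is denoted $D$, and its vectors and covectors are identified.

Let $\ell$ be the tangent $\di_u$ or $\di_v$ to the generators, and let a prime denote $\pounds_\ell$. Define $\kappa$, $\eta_a$ and $\mu$ by
\be\label{defs}
\fl \nabla_\ell\ell=\kappa\ell,\qquad \nabla_a\ell=\eta_a\ell+(\mbox{a tangent to the cut}),\qquad \mu=\kappa+\frac{n-1}{n}\frac{\rho'}{\rho}.
\ee
For any $\Lambda$ the field equations imply the Raychaudhuri and Damour equations (see for instance \cite{CFL23}),
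\bearr
\rho''-\mu\rho'+\rho|e'|^2=0,\label{ray}\\
(\rho\eta_a)'=\rho\,\di_a\mu-\frac12\rho\,\bar\nabla_b(e^{bc}e'_{ca}),\label{damour}
\eearr
where $\bar\nabla$ is the connection of $h$. Let $\rho_0$, $\rho_L$ and $\rho_R$ be the values of $\rho$ on $S_0$, $S_L$ and $S_R$, and let
\be
m=\ln(-\di_u\cdot\di_v)|_{S_0},\qquad j_a=\rho\eta_a|_{S_R}.
\ee

The parameters on the generators are arbitrary. They may be replaced by $U(u,\theta)$ and $V(v,\theta)$, increasing diffeomorphisms of $[0,1]$ for each $\theta$. Under such a {\em reparametrization} $e$ and $\rho$ behave as scalars. The other quantities become
\be\label{reparam}
\fl \tilde\mu=\frac{\mu-(\ln U')'}{U'},\qquad \tilde m=m-\ln U'(0)-\ln V'(0),\qquad \tilde j_a=j_a-\rho_R\,\di_a\ln V'(1),
\ee
with $V$ in place of $U$ in the first formula on $\cN_R$.

\begin{definition}
{\em Characteristic data} are smooth fields $e$, $\rho>0$ and $\mu$ on each branch, satisfying (\ref{ray}), with $e$ and $\rho$ continuous at $S_0$, together with smooth fields $m$ and $j$ on $S_0$. Data related by a reparametrization are {\em equivalent}. The restriction of $(e,\rho,\mu,m)$ to one value of $\theta$ is a set of {\em ray data}.
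\end{definition}

These are the usual data of the characteristic problem \cite{Sachs,Rendall,CP}, since (\ref{damour}) converts $j$ into the twist on $S_0$ and back. The condition $\rho>0$ excludes caustics. The sign of $\rho'$ is not restricted. When $n=2$ and $\rho'$ has no zeros, an equivalence class amounts to the geometrical data of \cite{R18} together with the truncation values of the area parameters.

Below, a construction is called smooth if it takes smooth finite dimensional families of inputs to smooth families of outputs. This covers both the dependence on $\theta$ and the taking of variations.

\subsection{The auxiliary system and the normal parametrization}

Fix $\theta$ and place the ray data on the two axes of the square $0\leq u,v\leq1$. We extend them into the square by the equations
\be\label{aux}
\rho_{uv}=0,\qquad D_u(\rho e_v)+D_v(\rho e_u)=0,\qquad \sigma_{uv}=-\la e_u,e_v\ra,
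\ee
where subscripts denote derivatives. The function $\sigma$ is fixed on the axes by $\sigma(0,0)=m$ and by requiring its derivative along each axis to be $\mu$. The first equation gives
\be\label{rhosol}
\rho(u,v)=\rho(u,0)+\rho(0,v)-\rho_0.
\ee
By \ref{wavemap}, $e$ and $\sigma$ exist, and are smooth and unique, on every rectangle $[0,u]\times[0,v]$ on which $\rho>0$. They satisfy
\be\label{con}
\rho_{uu}-\sigma_u\rho_u+\rho|e_u|^2=0,\qquad \rho_{vv}-\sigma_v\rho_v+\rho|e_v|^2=0.
\ee
Indeed the first of these holds at $v=0$ by (\ref{ray}), and the $v$ derivative of its left side is $\la e_u,\rho_ue_v+\rho_ve_u+2\rho D_ve_u\ra=0$. The second is analogous.

Equations (\ref{aux}) and (\ref{con}) are those of colliding plane waves. They are covariant under reparametrizations, with
\be\label{sigmatr}
\tilde\sigma=\sigma-\ln U'-\ln V',
\ee
in agreement with (\ref{reparam}). Thus the metric $-\exp(\sigma)\,du\,dv$ is invariant. Note that (\ref{rhosol}) may vanish inside the square even though $\cN$ has no caustics.

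Let $T$ be the triangle $u,v\geq0$, $u+v\leq1$. Its hypotenuse is parametrized as $(u,v)=(1-x,x)$, and a dot denotes $d/dx$.

\begin{definition}
A parametrization of ray data is {\em normal} if $\rho>0$ on $T$ and $\sigma_u=\sigma_v=0$ on the hypotenuse.
\end{definition}

In a normal parametrization (\ref{con}) shows that $r(x)=\rho(1-x,x)$ satisfies
\be\label{concave}
\ddot r+(|e_u|^2+|e_v|^2)\,r=0.
\ee
We will repeatedly use a classical identity of Sturm theory. If $r>0$ on $[0,1]$ and $\ddot r+cr=0$, then for every $\psi$ vanishing at $0$ and $1$ an integration by parts gives
\be\label{sturm}
\int_0^1(\dot\psi^2-c\,\psi^2)\,dx=\int_0^1r^2\Big[\frac{d}{dx}\frac{\psi}{r}\Big]^2dx,
\ee
which is positive unless $\psi=0$.

\begin{proposition}\label{normal}
Every set of ray data has exactly one normal reparametrization, and it depends smoothly on the data.
\end{proposition}

{\em Proof}: By (\ref{reparam}) we may first arrange that $\mu=0$ on both generators, taking $U'\propto\exp\int\mu\,du$ and similarly for $V$. (This is the dressing time of \cite{CFL23}.) Then $\rho$ is concave on each axis by (\ref{ray}), so (\ref{rhosol}) is concave on the square. The set $W=\{\rho>0\}$ is therefore convex and relatively open, and it contains both axes. Along with any point $(u,v)$ it contains the rectangle $[0,u]\times[0,v]$. So $e$ and $\sigma$ are smooth on all of $W$.

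A reparametrization determines a curve $(u(x),v(x))$ through $U=1-x$, $V=x$. By (\ref{sigmatr}) it is normal precisely when this curve lies in $W$ and solves the geodesic boundary value problem
\be\label{geo}
\fl \ddot u+\sigma_u\dot u^2=0,\qquad \ddot v+\sigma_v\dot v^2=0,\qquad (u,v)(0)=(1,0),\qquad (u,v)(1)=(0,1).
\ee
Conversely, on any solution of (\ref{geo}) in $W$ the functions $\dot u$ and $\dot v$ obey linear homogeneous equations, so they never vanish. Then $\dot u<0<\dot v$, and the solution defines a normal reparametrization. We must show that (\ref{geo}) has exactly one solution in $W$.

{\em Each solution is non-degenerate.} Use the normal parametrization that it defines. Differentiating $\sigma_u=\sigma_v=0$ along the hypotenuse gives $\sigma_{uu}=\sigma_{uv}=\sigma_{vv}$ there. With $\psi=\dg u+\dg v$ the linearization of (\ref{geo}) is then
\be
\dg\ddot u=\dg\ddot v=\la e_u,e_v\ra\,\psi.
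\ee
Suppose that $\dg u$ and $\dg v$ vanish at both ends. Since $\ddot\psi=2\la e_u,e_v\ra\psi$,
\be
\fl 0=\int_0^1(\dot\psi^2+2\la e_u,e_v\ra\psi^2)\,dx\geq\int_0^1[\dot\psi^2-(|e_u|^2+|e_v|^2)\psi^2]\,dx.
\ee
By (\ref{concave}) and (\ref{sturm}), $\psi=0$. Hence $\dg u=\dg v=0$.

{\em The solutions form a compact set.} For $0\leq t\leq1$ the fields $e$, $\rho$, $\sigma$ evaluated at $(tu,tv)$ also satisfy (\ref{aux}) and (\ref{con}). Let $Z$ be the set of pairs consisting of a value of $t$ and a solution of (\ref{geo}) for these rescaled fields, lying in the part of the square where the rescaled $\rho$ is positive. Let $\rho_{\min}>0$ be the minimum of the original $\rho$ on the axes. By (\ref{concave}) the area density is concave along each solution, so it is at least $\rho_{\min}$ there. The point $(tu(x),tv(x))$ thus stays in the compact set $\{\rho\geq\rho_{\min}\}\subset W$, on which $|\sigma_u|$ and $|\sigma_v|$ are bounded by a constant $C$.

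Now (\ref{geo}) gives $|d\ln|\dot u||\leq C|du|$. Since $u$ is monotonic and $\int_0^1|\dot u|\,dx=1$, it follows that $|\ln|\dot u||\leq C$. The same holds for $\dot v$. Then (\ref{geo}) bounds the second derivatives, and $Z$ is compact in the $C^1$ topology by the Arzel\`a--Ascoli theorem.

{\em There is one solution.} Extend $\sigma$ smoothly across the edges of the square. By non-degeneracy the implicit function theorem applies to the endpoint of a geodesic as a function of its initial velocity. So each element of $Z$ continues uniquely to nearby $t$. The continued solutions are monotonic, hence remain in the square, and $\rho$ stays positive on them. The projection $Z\to[0,1]$ is thus a local homeomorphism. As $Z$ is compact, the number of solutions is independent of $t$. At $t=0$ the function $\sigma$ is constant and the only solution is the straight line. So there is exactly one at $t=1$. The same use of the implicit function theorem gives smooth dependence on the data.\QED

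\subsection{Data on the hypotenuse}

In the normal parametrization define
\be\label{qp}
q(x)=e,\qquad p(x)=\rho\,(e_u+e_v),\qquad \lambda=-\sigma,
\ee
with the right sides evaluated at $(1-x,x)$. Here $q$ is a path in $X$, $p$ is a vector field along it, and $\lambda$ is independent of $x$. The length of the geodesic is $\exp(-\lambda/2)$. Let
\be
H_q=-\frac{d^2}{dx^2}-\frac12|\dot q|^2,
\ee
and write $H_q>0$ if its lowest Dirichlet eigenvalue on $[0,1]$ is positive. In that case, by Sturm theory, its Green's function is non-negative and the solution of $H_qy=0$ with given positive boundary values is positive.

\begin{proposition}\label{hyp}
Ray data modulo reparametrization correspond one to one, and smoothly in both directions, to tuples $(q,p,\lambda,\rho_0,\rho_L,\rho_R)$ with $q$ and $p$ smooth, $H_q>0$, and $\rho_0,\rho_L,\rho_R>0$.
\end{proposition}

{\em Proof}: On the hypotenuse
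\be\label{cauchy}
e_u=\frac12\Big(\frac pr-\dot q\Big),\qquad e_v=\frac12\Big(\frac pr+\dot q\Big),
\ee
so (\ref{concave}) becomes
\be\label{lich}
H_q\,r=\frac{|p|^2}{2r},\qquad r(0)=\rho_L,\qquad r(1)=\rho_R.
\ee
Since $|e_u|^2+|e_v|^2\geq\frac12|\dot q|^2$, (\ref{sturm}) shows that $H_q>0$ for all ray data.

Conversely, take any tuple as in the statement. Let $r_->0$ solve $H_qr_-=0$ with the boundary values in (\ref{lich}). The map $r\mapsto r_-+H_q^{-1}(|p|^2/2r)$ sends the closed convex set $\{r\geq r_-\}\subset C^0[0,1]$ continuously into a relatively compact subset of itself. By Schauder's theorem it has a fixed point, which is a smooth positive solution of (\ref{lich}). Two positive solutions satisfy
\be
\int_0^1(r_1-r_2)H_q(r_1-r_2)\,dx=-\int_0^1\frac{|p|^2(r_1-r_2)^2}{2r_1r_2}\,dx\leq0,
\ee
so they are equal. The solution depends smoothly on the tuple because the linearized operator $H_q+|p|^2/2r^2$ is positive.

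With $r$ known, (\ref{cauchy}) gives $e_u$ and $e_v$ on the hypotenuse. Equations (\ref{con}) there require
\be\label{axes}
\rho_{uu}(1-x,0)=-r|e_u|^2,\qquad \rho_{vv}(0,x)=-r|e_v|^2.
\ee
Together with the values $\rho_0,\rho_L,\rho_R$ at the vertices of $T$, this fixes $\rho$ on both axes, and hence on $T$ by (\ref{rhosol}). This function is concave and positive at the vertices, so it is positive on $T$. On the hypotenuse it has the same second derivative and boundary values as $r$, so it equals $r$.

By \ref{wavemap} the Cauchy data $e=q$ and (\ref{cauchy}), with $\sigma=-\lambda$ and $d\sigma=0$, now determine a unique smooth solution of (\ref{aux}) on $T$. Equations (\ref{con}) hold on the hypotenuse by (\ref{axes}). Their left sides are independent of $v$ and $u$ respectively, so they hold on all of $T$. Restriction to the axes gives normally parametrized ray data with the prescribed tuple. Each step was forced, so these ray data are the only ones. Proposition \ref{normal} completes the proof.\QED

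Equation (\ref{lich}) is a one dimensional relative of the Lichnerowicz equation, and $H_q>0$ is the analogue of the solvability condition of Cantor and Brill \cite{CB}.

\subsection{Removing the inequality}

The condition $H_q>0$ can be eliminated by a Liouville transformation. Let $y$ solve $H_qy=0$ with $y(0)=y(1)=1$, and define a new parameter $z$ and a path $Q$ by
\be\label{liou}
z(x)=\int_0^xy^{-2}\Big/\int_0^1y^{-2},\qquad Q(z(x))=q(x).
\ee

\begin{proposition}\label{lift}
The map $q\mapsto Q$ is a bijection from the paths with $H_q>0$ onto all smooth paths $[0,1]\to X$. The condition
\be\label{PQ}
\int_0^1\la p,\dg q\ra\,dx=\int_0^1\la P,\dg Q\ra\,dz\qquad\mbox{for all $\dg q$}
\ee
defines a bijection between smooth fields $p$ along $q$ and smooth fields $P$ along $Q$. Both bijections are smooth in both directions.
\end{proposition}

{\em Proof}: Put $w(z)=1/y(x)$ and $c=\int_0^1y^{-2}$. Then $d/dz=cy^2\,d/dx$, so $w_z=-c\dot y$ and $w_{zz}=\frac12c^2y^3|\dot q|^2$. That is,
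\be\label{weq}
\hat H_Qw\equiv-w_{zz}+\frac12|Q_z|^2w=0,\qquad w(0)=w(1)=1.
\ee
The inverse of $z(x)$ is $x(z)=\int_0^zw^{-2}/\int_0^1w^{-2}$.

The potential in (\ref{weq}) is non-negative, so (\ref{weq}) has a unique solution for {\em every} path $Q$, and the solution is positive. Define $x(z)$ by the preceding formula, and set $q(x(z))=Q(z)$ and $y=1/w$. Reversing the calculation gives $H_qy=0$, so $H_q>0$ by (\ref{sturm}). This inverts $q\mapsto Q$.

Next, $\dg Q=\dg q+\dot q\,\dg x(z)$, so
\be
\int_0^1\la p,\dg q\ra\,dx=\int_0^1\la x_zp,\dg Q\ra\,dz-\int_0^1\la p,Q_z\ra\,\dg x(z)\,dz.
\ee
By the formula for $x(z)$ the last term, with its sign, equals $\int_0^1k\,\dg w\,dz$, where
\be
k=\frac{2x_z}{w}\Big[\int_z^1\la p,Q_z\ra\,dz-\int_0^1x\,\la p,Q_z\ra\,dz\Big].
\ee
Let $\psi$ solve $\hat H_Q\psi=k$ with $\psi(0)=\psi(1)=0$. Varying (\ref{weq}) gives $\hat H_Q\dg w=-w\la Q_z,D_z\dg Q\ra$. Since $\psi$ and $\dg w$ vanish at both ends, we may integrate by parts without boundary terms:
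\be
\fl \int_0^1k\,\dg w\,dz=-\int_0^1\psi w\la Q_z,D_z\dg Q\ra\,dz=\int_0^1\la D_z(\psi wQ_z),\dg Q\ra\,dz.
\ee
So (\ref{PQ}) holds with $P=x_zp+D_z(\psi wQ_z)$, and with no other $P$, because $\dg Q$ is arbitrary. The same calculation with the roles of $(q,x,y,H_q)$ and $(Q,z,w,\hat H_Q)$ exchanged, and the sign of the potential reversed, gives a unique smooth $p$ for each $P$. Only quadratures and invertible linear boundary value problems are involved, so all the maps are smooth.\QED

\subsection{Summary of the free data}\label{summary}

Carry out these constructions at each $\theta$. Let $(U,V)$ be the reparametrization that leads to the normal one, and set
\be\label{tau}
\fl \beta_L=-\ln U'(1),\qquad \beta_R=-\ln V'(1),\qquad \tau_a=-j_a-\rho_R\,\di_a\beta_R.
\ee
By (\ref{reparam}), $\tau$ is $-j$ evaluated in the normal parametrization. It therefore depends only on the equivalence class of the data, and it can be prescribed freely. The {\em free data} are
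\begin{itemize}
\item a conformal metric $Q(z,\theta)$ and a momentum density $P(z,\theta)$ on $[0,1]\times S_0$,
\item a scalar $\lambda$, a 1-form density $\tau_a$, and three positive densities $\rho_0$, $\rho_L$, $\rho_R$ on $S_0$.
\end{itemize}
All are real and smooth, and they are subject to no other condition. By Propositions \ref{normal}--\ref{lift} their valuations correspond one to one to the equivalence classes of characteristic data.

A change of the $\theta$ chart multiplies $\rho$ by a constant on each pair of generators and acts on $X$ by an isometry. All our constructions respect these operations. The data therefore have the tensorial character just stated, and are defined globally on $S_0$.

\section{The symplectic form in terms of the free data}\label{symplectic}

In this section $\simeq$ denotes equality up to a total variation.

\subsection{The symplectic form on $\cN$}

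The formula needed here is known in several versions \cite{R13,Epp,HF,CF}. We derive it in order to fix the term on $S_0$. Two adapted variations are tangent to a family of metrics in which both branches are exactly null, namely the family in which $g^{\mu\nu}$ is linear in the parameters. In this family the generators of $\cN_L$ have tangent $\ell=\di_u+b^a\di_a$, with $b^a=g^{va}/g^{vu}$, and similarly on $\cN_R$. The definitions (\ref{defs}) are used with this $\ell$. Let $\pi^{ab}=\frac14\rho\,(e^{-1}e'e^{-1})^{ab}$, so that $\pi^{ab}\dg e_{ab}=\rho\la e',\dg e\ra$.

\begin{proposition}\label{form}
On a pair of adapted variations, one of which vanishes near $\di\cN$, $8\pi G\,\omega_\cN$ equals
\be\label{Omega}
\fl \Omega=-\int_{S_0}\dg m\wedge\dg\rho_0+\int_{\cN_L\cup\cN_R}\Big[\dg\pi^{ab}\wedge\dg e_{ab}-\dg\mu\wedge\dg\rho-\dg(\rho\eta_a)\wedge\dg b^a\Big].
\ee
\end{proposition}

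{\em Proof}: Consider $\cN_L$, and extend $m$ to it by $g^{uv}=-\exp(-m)$. Then $\sqrt{-g}=\rho\exp m$, and $\hat\ell\equiv-\nabla v=\exp(-m)\,\ell$. The tensor $B_{\alpha\beta}=\nabla_\alpha\hat\ell_\beta=\Gamma^v_{\alpha\beta}$ is symmetric. With $i$ running over the coordinates of $\cN_L$, and $\rho'=\di_i(\rho\ell^i)$, (\ref{current}) gives
\be\label{pot1}
\fl \Theta^v\simeq-B_{\alpha\beta}\,\dg(\sqrt{-g}\,g^{\alpha\beta})+\di_i[\rho\ell^i(\dg m+\dg\ln\rho)]-\rho'(\dg m+\dg\ln\rho).
\ee

Let $k$ be the second null normal to the cuts, with $k\cdot\hat\ell=-1$, so that $g^{\alpha\beta}=h^{\alpha\beta}-2\hat\ell^{(\alpha}k^{\beta)}$. Since $k^v=1$, the vector $\dg k$ is tangent to $\cN_L$, and $B(\hat\ell,\dg k)=0$. The other components needed are
\be
\fl B_{ab}=\frac{h'_{ab}}{2\exp m},\qquad B(k,\hat\ell)=\frac{m'-\kappa}{\exp m},\qquad B(k,\di_a)=\di_am-\eta_a.
\ee
Using $\dg\hat\ell=-\dg m\,\hat\ell+\exp(-m)\,\dg b^a\di_a$ one finds
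\be\label{pot2}
\fl B_{\alpha\beta}\,\dg(\sqrt{-g}\,g^{\alpha\beta})=\frac12\rho h'_{ab}\dg h^{ab}+2\rho\eta_a\dg b^a+\Big(\frac{\rho'}{\rho}+2\kappa\Big)\dg\rho+\rho'\dg m-2\dg(\rho\ell^i)\di_im.
\ee
Here $\frac12\rho h'_{ab}\dg h^{ab}=-2\pi^{ab}\dg e_{ab}-\frac2n\rho'\dg\ln\rho$, and $\dg(\rho\ell^i)\di_im\simeq-\rho\ell^i\di_i\dg m$. Substitution in (\ref{pot1}) yields
\be
\fl \Theta^v\simeq2\,[\pi^{ab}\dg e_{ab}-\mu\,\dg\rho-\rho\eta_a\dg b^a]+\di_i[\rho\ell^i(\dg\ln\rho-\dg m)].
\ee
On $S_0$ the divergence contributes $\rho_0\dg m-\dg\rho_0\simeq-m\,\dg\rho_0$. Its contribution on $\di\cN$ drops out of the 2-form, because one variation vanishes near $\di\cN$. The branch $\cN_R$ gives the same expression, with the same term on $S_0$. Adding the two and taking the exterior derivative gives (\ref{Omega}).\QED

\subsection{The contribution of one pair of generators}

On admissible variations $\dg b=0$, and $\Omega$ is the integral over $S_0$ of the exterior derivative of
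\be
\vartheta=-m\,\dg\rho_0+\vartheta_L+\vartheta_R,\qquad \vartheta_L=\int_0^1(\rho\la e',\dg e\ra-\mu\,\dg\rho)\,du,
\ee
with $\vartheta_R$ defined likewise. This is a 1-form on the space of ray data.

\begin{proposition}\label{darboux}
On the space of ray data
\be\label{thetafree}
\vartheta\simeq\int_0^1\la P,\dg Q\ra\,dz+\lambda\,\dg\rho_0+\beta_L\,\dg\rho_L+\beta_R\,\dg\rho_R.
\ee
\end{proposition}

{\em Proof}: We first pass to the normal parametrization, indicated by a tilde. The variation of a scalar $s$ at fixed $U$ is $\dg s-\phi s'$, where $\phi=\dg U/U'$ vanishes at both ends. By (\ref{reparam}) and (\ref{ray}),
\bearr
\tilde\vartheta_L-\vartheta_L&=&\int_0^1[\phi\rho''+(\ln U')'(\dg\rho-\phi\rho')]\,du\nonumber\\
&=&\int_0^1[(\ln U')'\,\dg\rho-\rho'\,\dg\ln U']\,du\ \simeq\ \Big[\ln U'\,\dg\rho\Big]_0^1.
\eearr
The same holds on the other generator. The terms at the lower limits cancel the change of $m$, so
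\be\label{step1}
\vartheta\simeq\tilde\vartheta+\beta_L\,\dg\rho_L+\beta_R\,\dg\rho_R.
\ee

Now work in the normal parametrization, in which $T$ is a fixed domain. Let $F_L=\rho\la e_u,\dg e\ra-\sigma_u\dg\rho$ and $F_R=\rho\la e_v,\dg e\ra-\sigma_v\dg\rho$. By (\ref{aux}) and $\dg\rho_{uv}=0$,
\bearr
\di_vF_L+\di_uF_R&=&\rho\,\dg\la e_u,e_v\ra-2\sigma_{uv}\dg\rho-\sigma_u\dg\rho_v-\sigma_v\dg\rho_u\nonumber\\
&=&\dg(\rho\la e_u,e_v\ra)-\di_u\di_v[(\sigma+\lambda)\,\dg\rho].
\eearr
Integrate over $T$. On the hypotenuse $F_L+F_R=\la p,\dg q\ra$, so the left side gives $\int_0^1\la p,\dg q\ra\,dx-\tilde\vartheta_L-\tilde\vartheta_R$. The function $(\sigma+\lambda)\dg\rho$ and its gradient vanish on the hypotenuse. The integral of its mixed derivative is therefore its value at the origin, $(\tilde m+\lambda)\dg\rho_0$. Thus
\be
\tilde\vartheta=\int_0^1\la p,\dg q\ra\,dx+\lambda\,\dg\rho_0-\dg\int_T\rho\la e_u,e_v\ra\,du\,dv.
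\ee
With (\ref{step1}) and (\ref{PQ}) this proves (\ref{thetafree}).\QED

Any variation that satisfies the linearization of (\ref{ray}) is tangent to a family of ray data, since (\ref{ray}) is a linear ordinary differential equation for $\rho$. So Proposition \ref{darboux} applies to all admissible variations.

\section{The Poisson brackets of the free data}\label{brackets}

Choose a reference metric on $S_0$. The matrix logarithm then identifies conformal metrics with trace free symmetric tensors. Let $Q^I$ be the components of $Q$ in this description, and $P_I$ the dual components of $P$, so that $\la P,\dg Q\ra=P_I\dg Q^I$. A {\em smeared datum} is a sum of integrals of the free data against smooth real weights. The weights obey no boundary conditions, except that the vector field $f$ in $\tau[f]=\int_{S_0}f^a\tau_a$ vanishes on $\di S_0$.

The non-zero brackets are
\bearr
\{Q^I(z_1,\theta_1),P_J(z_2,\theta_2)\}_\diamond=8\pi G\,\dg^I_J\,\dg(z_1-z_2)\,\dg^n(\theta_1-\theta_2),\label{br1}\\
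\{\rho_0(\theta_1),\lambda(\theta_2)\}_\diamond=8\pi G\,\dg^n(\theta_1-\theta_2),\label{br2}\\
\{\rho_R(\theta),\tau[f]\}_\diamond=8\pi G\,\pounds_f\rho_R(\theta),\label{br3}\\
\{\tau[f_1],\tau[f_2]\}_\diamond=8\pi G\,\tau[[f_1,f_2]].\label{br4}
\eearr
The first two mean that the bracket of the smeared fields is $8\pi G$ times the integral of the product of the weights. The density $\rho_L$ commutes with everything. A different reference metric changes $(Q^I,P_I)$ by a point transformation, which preserves (\ref{br1}).

\begin{theorem}\label{main}
Let $n\geq2$, let $\Lambda$ be arbitrary, and let $S_0$ be compact.
\begin{enumerate}
\item The free data parametrize, one to one, all smooth caustic free characteristic data modulo reparametrization, whatever the expansions of the branches.
\item Equations (\ref{br1})--(\ref{br4}) define a real Poisson bracket, satisfying the Jacobi relations, on smooth functions of finitely many smeared data. Each such function generates a real, smooth variation of the characteristic data.
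\item This bracket reproduces the Peierls bracket, in the sense of Definition \ref{matching}, on every double null sheet in every solution.
\end{enumerate}
\end{theorem}

Part (i) was proved in Section \ref{data}. Part (ii) is proved next, and part (iii) in Section \ref{calc}.

\subsection{Properties of the brackets}

Under (\ref{br1})--(\ref{br4}) the smeared data and the constants form a real Lie algebra. It is the direct sum of a Heisenberg algebra, an abelian algebra, and the semidirect product of the vector fields with the functions on $S_0$. The bracket extends to functions of smeared data by the chain rule. The Jacobi relations persist, because the cyclic sum in them is a derivation in each argument. The variations of the free data that the bracket generates are evidently real and smooth. By Propositions \ref{hyp} and \ref{lift} so are the corresponding variations of the normally parametrized characteristic data. In particular $\dg e$ is continuous at $S_0$. This proves (ii).

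These variations can also be integrated. Smearings of any one of $Q$, $P$, $\rho_0$, $\rho_0\lambda$, $\rho_R$ and $\tau$ generate translations, rescalings or diffeomorphisms of some of the free data. Their flows exist for all time and, by (i), never leave the space of real, smooth, caustic free data.

Relations (\ref{br3}) and (\ref{br4}) are the Lie--Poisson brackets of a compressible fluid \cite{MRW}, which are known to appear at corners in gravity \cite{DFMS,HMRS}. The asymmetry between $\rho_L$ and $\rho_R$ reflects the fact that the labels $\theta$ are tied to $S_L$ in Subsection \ref{gaugechoice}. The constraint free bracket of \cite{R18} is asymmetric for the same reason.

\subsection{Comparison with the complex bracket}\label{compare}

Where both are defined, the present bracket and that of \cite{R18} agree on observables, since both equal the Peierls bracket. For a direct comparison, linearize about two null hyperplanes in Minkowski space, with $\rho=1$. Let $e^I$ be orthonormal components of the perturbation of $e$. To first order the normal parametrization is the one with $\mu=0$, $z=x$, $P=p$, and $e_{uv}=0$. Hence
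\be\label{lin}
e_v(0,z)=\frac12(P+Q_z),\qquad e_u(1-z,0)=\frac12(P-Q_z).
\ee
In the interior of the branches (\ref{br1}) then gives
\be
\{e^I_v(0,z_1,\theta_1),e^J_v(0,z_2,\theta_2)\}_\diamond=4\pi G\,\dg^{IJ}\,\dg'(z_1-z_2)\,\dg^n(\theta_1-\theta_2),
\ee
and the shears of different branches commute. For $n=2$ the Beltrami coefficient is $(e^1+ie^2)/\sqrt2$. The result agrees, in sign and magnitude, with the mixed second derivative of the bracket that \cite{R18} conjectures for parallel generators.

Integrating (\ref{lin}) gives
\be
e(0,z)=\frac12[Q(z)+Q(1)]-\frac12\int_z^1P\,dz.
\ee
A smearing of $e$ over $\cN_R$ thus contains the unsmeared boundary value $Q(1)$, unless its weight integrates to zero along each generator. This is exactly the condition that it be insensitive to a constant shift of $e$ along the generators, which is the shock wave mode responsible for the imaginary part of the bracket in \cite{R18}. In this example the smearings of $e$ that the new bracket leaves out are those that detect this mode.

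\section{Calculation of the brackets of observables}\label{calc}

We now prove part (iii) of Theorem \ref{main}.

\subsection{Choice of gauge}\label{gaugechoice}

On $\cN_L$,
\be
\pounds_\zeta g^{vv}=\zeta^v\di_vg^{vv}-2g^{uv}\di_u\zeta^v.
\ee
So $\dg g^{vv}$ can be cancelled there by solving a linear ordinary differential equation for $\zeta^v$ along each generator, with $\zeta^v=0$ on $S_L$. Likewise $\dg g^{uu}$ is cancelled on $\cN_R$ by a choice of $\zeta^u$ vanishing on $S_R$. These conditions concern different components of $\zeta$, so they do not conflict on $S_0$. This makes any linearized solution adapted.

A vector field $\xi=\xi^a\di_a$ preserves adaptedness. It changes $b^a$ by $-\di_u\xi^a$ on $\cN_L$ and by $-\di_v\xi^a$ on $\cN_R$. So $\dg b$ can be cancelled on $\cN_L$ by integrating from $\xi=0$ on $S_L$ down to $S_0$, and then on $\cN_R$ by continuing from $S_0$ to $S_R$. This makes the solution admissible.

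Apply these steps to $\Dg_A$, postponing the last one. Since $\Dg_A$ vanishes near $\di\cN$, the vector fields needed can be extended to spacetime so that they also vanish near $\di\cN$. By (\ref{gauge}) we obtain an adapted variation $\Dg^0$ that vanishes near $\di\cN$, has $\Dg^0b=0$ on $\cN_L$, and can replace $\Dg_A$ in (\ref{green}). For the last step take
\be
\xi^a=\int_0^v\Dg^0b^a\,dv\quad\mbox{on $\cN_R$},\qquad \xi^a=0\quad\mbox{on $\cN_L$}.
\ee
Then $\Dg=\Dg^0+\pounds_\xi$ is an admissible representative of $\Dg_A$. The field $\xi$ vanishes near the generators through $\di S_0$, but its value $f$ on $S_R$ is in general not zero. Because $\Dg^0$ vanishes near $S_L$ and $S_R$,
\be\label{ends}
\Dg\rho_L=0,\qquad \Dg\rho_R=\pounds_f\rho_R,\qquad \Dg j=\pounds_fj.
\ee

\subsection{The observable as a smeared datum}

Let $\dg$ be admissible. By (\ref{green}) and Proposition \ref{form},
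\be\label{split}
8\pi G\,A[\dg]=\Omega[\Dg^0,\dg]=\Omega[\Dg,\dg]-\Omega[\pounds_\xi,\dg].
\ee
The flow of $\xi$ preserves $u$ and $v$ and fixes $\cN_L$ pointwise, so only $\cN_R$ contributes to the last term. There $\pounds_\xi$ acts on $\pi$, $e$, $\mu$ and $\rho$ as the Lie derivative within each cut, and it changes $b$ by $-\di_v\xi$. Integrating by parts on the cuts, and using $\dg b=0$,
\be\label{xiterm}
\Omega[\pounds_\xi,\dg]=-\dg\int_{\cN_R}[\pi^{ab}\pounds_\xi e_{ab}-\mu\,\pounds_\xi\rho+\rho\eta_a\di_v\xi^a],
\ee
where $\dg$ does not act on $\xi$. Contracting (\ref{damour}) with $\xi$ and integrating over a cut gives
\be
\int\xi^a\di_v(\rho\eta_a)=\int[\pi^{ab}\pounds_\xi e_{ab}-\mu\,\pounds_\xi\rho],
\ee
and this equation is preserved by $\dg$. The integrand of (\ref{xiterm}) may therefore be replaced by $\di_v(\rho\eta_a\xi^a)$, so that
\be
\Omega[\pounds_\xi,\dg]=-\int_{S_0}f^a\dg j_a.
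\ee

The term $\Omega[\Dg,\dg]$ is given by Proposition \ref{darboux}. With (\ref{ends}), equation (\ref{split}) becomes
\bearr
\fl 8\pi G\,A[\dg]=\int_{S_0}\Big[\int_0^1(\Dg P_I\,\dg Q^I-\Dg Q^I\,\dg P_I)\,dz+\Dg\lambda\,\dg\rho_0-\Dg\rho_0\,\dg\lambda+\Dg\beta_L\,\dg\rho_L\nonumber\\
+\,\Dg\beta_R\,\dg\rho_R-\dg\beta_R\,\pounds_f\rho_R+f^a\dg j_a\Big].
\eearr
Put $\gamma=\Dg\beta_R-f^a\di_a\beta_R$. By (\ref{tau}) and an integration by parts, the last three terms may be replaced by $\gamma\,\dg\rho_R-f^a\dg\tau_a$. Thus (\ref{match1}) holds with
\bearr
\fl \hat A=\frac1{8\pi G}\int_{S_0}\Big[\int_0^1\big((\Dg P_I)\,Q^I-(\Dg Q^I)\,P_I\big)\,dz+(\Dg\lambda)\,\rho_0-(\Dg\rho_0)\,\lambda\nonumber\\
+\,(\Dg\beta_L)\,\rho_L+\gamma\,\rho_R-f^a\tau_a\Big].\label{Ahat}
\eearr
Here the variations $\Dg(\cdot)$, and $\gamma$ and $f$, are evaluated at the given solution and held fixed. They are smooth, and $f$ vanishes near $\di S_0$. So $\hat A$ is a smeared datum.

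\subsection{The variation generated by the observable}

From (\ref{Ahat}), (\ref{br1}) and (\ref{br2}) it is immediate that $\{\hat A,\cdot\}_\diamond=\Dg$ on $Q$, $P$, $\rho_0$ and $\lambda$. For the remaining data (\ref{br3}) and (\ref{br4}) give
\be
\fl \{\hat A,\rho_L\}_\diamond=0,\qquad \{\hat A,\rho_R\}_\diamond=\pounds_f\rho_R,\qquad \{\hat A,\tau_a\}_\diamond=\pounds_f\tau_a-\rho_R\,\di_a\gamma.
\ee
The first two agree with (\ref{ends}). As for the third, (\ref{tau}) and (\ref{ends}) imply
\be
\Dg\tau_a=-\pounds_fj_a-(\pounds_f\rho_R)\,\di_a\beta_R-\rho_R\,\di_a\Dg\beta_R=\pounds_f\tau_a-\rho_R\,\di_a\gamma.
\ee
So (\ref{match2}) holds on all the data, and Theorem \ref{main} is proved.\QED

\section{Discussion}

Vacuum gravity in the domain of dependence of any double null sheet has a real canonical formulation without constraints. The only inequalities on the data state that three area densities are positive. The absence of caustics is automatic, and nothing special happens where an expansion vanishes. In particular a bifurcate Killing horizon is an ordinary point of the phase space.

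The nonlinearity that makes the brackets of \cite{R18} intricate has moved into the transformation from $e$ to $(Q,P)$. That transformation has been shown to exist globally, but it has not been given in closed form. Its main step is the characteristic problem for colliding plane waves, which in four dimensions reduces to linear integral equations \cite{AG}. It would be worthwhile to use these to relate $(Q,P)$ to the monodromy data of \cite{FR,KS}.

For quantization, the relations (\ref{br1})--(\ref{br4}) have the advantage of forming a Lie algebra, with the reality condition that each generator be Hermitian. They do not determine which representation is physical, nor how to define the spacetime geometry as an operator. These questions remain open.

Sections \ref{data} and \ref{symplectic} make little use of the particular geometry of $X$. This suggests that scalar matter can be included by enlarging $X$. Gauge fields couple differently to $\rho$ and bring boundary data of their own, so they would need a separate analysis.

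\appendix

\section{Global solution of the auxiliary system}\label{wavemap}

We need to solve the last two equations of (\ref{aux}), with $\rho$ a given smooth positive function, in two cases. In the first the domain is a rectangle $[0,u_1]\times[0,v_1]$, with smooth data on the axes that agree at the origin. In the second it is $T$, with smooth Cauchy data on the hypotenuse. In both cases there is a unique smooth solution, depending smoothly on $\rho$ and the data. The proof is the standard light cone estimate for wave maps in two dimensions \cite{Gu,Moncrief}, recalled here for completeness.

The equation for $e$ reads
\be\label{wm}
D_ue_v=D_ve_u=-\frac{\rho_ue_v+\rho_ve_u}{2\rho}.
\ee
Put $s=u+v$ in the first case and $s=1-u-v$ in the second. Let $M(s)$ be the largest value of $|e_u|$ and $|e_v|$ on a level set of $s$. Integrate (\ref{wm}) for $e_u$ along lines of constant $u$, and for $e_v$ along lines of constant $v$, starting from the data. Since parallel transport preserves norms,
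\be
M(s)\leq M_0+C\int_0^sM(s')\,ds',
\ee
where $M_0$ depends only on the data and $C$ only on $\rho$. Gronwall's lemma bounds $|e_u|$ and $|e_v|$. As $X$ is complete, $e$ stays in a fixed compact set.

In a global chart of $X$, (\ref{wm}) has the form $e_{uv}=F(u,v,e,e_u,e_v)$ with $F$ smooth. Cut $F$ off outside a compact set of values of $(e,e_u,e_v)$ whose interior contains all values allowed by these bounds. The modified equation is globally Lipschitz. Picard iteration then gives a unique solution on the whole domain, smooth in the coordinates and in any parameters. As $s$ increases, this solution solves (\ref{wm}), and so obeys the bounds, until it reaches the region where $F$ was modified. It therefore never reaches that region. Finally $\sigma$ is obtained from $e$ by two integrations.

\end{document}
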